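\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\agv}{\Gamma_{\mathrm{ari},v}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\trdeg}{tr.deg}

\newenvironment{Subsubsec}[1]{\par\vspace{\topsep}
\noindent\refstepcounter{equation}\theequation.\ \textit{#1.}}{\par\vspace{\topsep}}

\begin{document}

\title[An elementary approach to $v$-adic periods]{An elementary approach to
$v$-adic periods of Carlitz motives and arithmetic gamma values}
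\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fix a finite place $v$ of $\FF_q(\theta)$. Chang, Wei and Yu proved that the
$v$-adic crystalline--de~Rham periods of a Carlitz motive with complex
multiplication are algebraically independent. We give a short proof which quotes
no transcendence theorem. It uses one system of linear equations, an elementary
non-vanishing lemma, and the fact that a nonzero polynomial cannot vanish to an
order exceeding its degree. We also give direct proofs of their $v$-adic
Chowla--Selberg formula and of their description of all algebraic relations among
$v$-adic arithmetic gamma values.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}
The values of Morita's $p$-adic gamma function at rational arguments are tied to
Gauss sums by the formula of Gross and Koblitz \cite{GK79}, and to the crystalline
Frobenius by the formula of Ogus \cite{O90}. Over $\FF_q(\theta)$, the
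corresponding function is the $v$-adic arithmetic gamma function $\agv$ of Goss
\cite{Go80}, for which Thakur \cite{T88} proved a Gross--Koblitz formula. Chang,
Wei and Yu \cite{CWY} found the analogue of Ogus' formula, showed that the periods
occurring in it are algebraically independent, and deduced all algebraic relations
among the special values of $\agv$.

Their proof of algebraic independence rests on the theorem of Papanikolas
\cite{P08}. The purpose of this paper is to replace it by a short argument about
polynomials. The theorems stated below are all due to \cite{CWY}, and we prove them
for every $q$, every $v$ and every degree $\ell$.

\subsection{\texorpdfstring{$v$}{v}-adic periods and the Chowla--Selberg formula}
Let $q$ be a power of a prime $p$, and put $A:=\FF_q[\theta]$ and
$k:=\FF_q(\theta)$. Fix a monic irreducible $v\in A$ of degree $d$ and an integer
$\ell\geq1$. We write $k_v$ for the completion of $k$ at $v$, and $\bar k$ for the
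algebraic closure of $k$ in an algebraic closure of $k_v$. Let
$\varepsilon\in\FF_{q^d}\subset k_v$ be the root of $v$ which is congruent to
$\theta$ modulo the maximal ideal. For $n\geq1$ set
\begin{equation}\label{eqn: Omega}
\alpha_n:=1-\frac{(\theta-\varepsilon)^{q^n}}{\theta-\varepsilon^{q^n}}
=\frac{\theta-\theta^{q^n}}{\theta-\varepsilon^{q^n}},
\qquad
\Omega_n:=\prod_{j=0}^\infty\alpha_{n+j\ell}\ \in k_v^\times.
\end{equation}
In \cite{CWY}, $\Omega_n$ is denoted by $\Omega_{\ell,v,n}(v)$.

Let $\sM$ be the restriction of scalars of the Carlitz $t$-motive of degree $\ell$.
Up to factors in $\bar k^\times$, the nonzero entries of its crystalline--de~Rham
period matrix are $\Omega_1,\dots,\Omega_\ell$ (Proposition~\ref{prop: pm}). The
crystalline Frobenius gives an automorphism $\varrho_v$ of the de~Rham module of
$\sM$ over $k_v$. On the global basis $\omega_0,\dots,\omega_{\ell-1}$ defined in
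Section~\ref{sec: motive} it acts as follows, where $\langle z\rangle$ denotes the
fractional part of $z\in\QQ$.

\begin{theorem}\label{thm: CS}
{\rm (See Section~\ref{sec: CS}.)}
Let $0\leq s<\ell$, and let $n_s'$ and $s_0$ be the quotient and the remainder of
$s+d$ on division by $\ell$. Put $C_0:=-v$, and $C_s:=1$ for $s>0$. Then
\[
\varrho_v\,\omega_s=(-1)^{n_s'}\,C_s\,
\frac{\agv\big(1-\big\langle q^{s+d}/(q^\ell-1)\big\rangle\big)}
{\agv\big(1-\big\langle q^{s+d-1}/(q^\ell-1)\big\rangle\big)^q}\ \omega_{s_0}.
\]
\end{theorem}

\subsection{Algebraic independence of the periods}
The main theorem is the following.

\begin{theorem}\label{thm: main}
{\rm (See Section~\ref{sec: proof}.)}
The elements $\Omega_1,\dots,\Omega_\ell$ of $k_v$ are algebraically independent
over $\bar k$.
\end{theorem}

\begin{Subsubsec}{Strategy of the proof}
Put $u:=\theta-\varepsilon$ and $Q:=q^{d\ell}$. Every monomial in the periods has
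the form $\prod_{j\geq0}a(u^{Q^j})$, where $a(y)$ is a polynomial over
$\FF_{q^d}(u)$. Suppose that finitely many monomials are linearly dependent, and
let $h$ bound the degrees of their polynomials $a$.
\begin{itemize}
\item[(1)] By linear algebra, multiplication by one polynomial $P(y)$ creates a
common gap of $h$ consecutive zero coefficients in all the products
$\prod_j a(y^{Q^j})$.
\item[(2)] In the given relation, replace the tail $\prod_{j\geq N}a(u^{Q^j})$ of
each monomial by the part preceding the gap, evaluated at $y=u^{Q^N}$. After
clearing denominators we get a polynomial in $u$. For large $N$ its order at $u=0$
exceeds its degree, so it is zero.
\item[(3)] Comparing the resulting identities for $N$ and $N+1$ eliminates one
term and keeps all the others. This leads to a contradiction.
\end{itemize}
\end{Subsubsec}

\begin{remark}
In \cite{CWY}, the place $v$ is moved to infinity, the $\Omega_n$ are expressed
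through the periods of a Hartl--Juschka module of rank $d^2\ell$, and the motivic
Galois group of that module is computed by means of Hodge--Pink cocharacters. The
conclusion then comes from \cite{P08}, and so ultimately from the criterion of
\cite{ABP04}. A second route is Mahler's method. Adam \cite{Ad23} obtained
Theorem~\ref{thm: gamma} below for $d\mid\ell$ from an analogue of Nishioka's
theorem; we know his work only through the account in \cite{CWY}. The general
positive characteristic form of Nishioka's theorem is due to Fernandes \cite{Fe18},
whose proof uses Philippon's criterion for algebraic independence. (For an
elementary proof in characteristic zero, see \cite{AF23}.)

Both routes pass through a general theorem which transfers algebraic independence
from functions to their values. Here that theorem is replaced by the computation in
Section~\ref{sec: gap}. So little is needed because the point $u$ generates the
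coefficient field over $\FF_{q^d}$. Liouville's inequality then reads
``order $\leq$ degree'', with no loss of a constant factor, and a gap of length $h$
is enough however many monomials occur.
\end{remark}

\begin{remark}
The individual devices that we use are known. Viewing Carlitz periods as values of
Mahler functions is an idea of Denis \cite{De00,De06}, recently developed by
Estienne \cite{Es26}. Pad\'e approximants evaluated along the orbit of
$y\mapsto y^Q$ appear in the transcendence proofs of Duverney--Nishioka \cite{DN03}
and Tachiya \cite{Ta07}, and for several functions in the approximation estimates of
V\"a\"an\"anen--Wu \cite{VW15}. Lemma~\ref{lem: orbit} verifies the usual
multiplicative condition of Mahler's method (see \cite{Ku77}) by the usual
propagation of zeros and poles (compare \cite{Es26}). Lemma~\ref{lem: nonvanishing}
is proved in the manner of Artin's theorem on the independence of characters. Our
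contribution is the observation that one simultaneous Pad\'e approximation to the
monomials, together with these two lemmas, already gives Theorem~\ref{thm: main}.
\end{remark}

\subsection{Relations among \texorpdfstring{$v$}{v}-adic arithmetic gamma values}
For $s\geq0$ put
\[
G_s:=\agv\Big(1-\frac{q^s}{q^\ell-1}\Big).
\]
The translation formula and the standard monomial relations, recalled in
Section~\ref{sec: def}, express each $\agv(z)$ with $(q^\ell-1)z\in\ZZ$ as a
$k^\times$-multiple of a monomial in $G_0,\dots,G_{\ell-1}$. The next theorem says
that the only further relations are those given by Thakur's Gross--Koblitz formula,
that is, by the algebraicity of $\agv(z)$ for $(q^d-1)z\in\ZZ$.

\begin{theorem}\label{thm: gamma}
{\rm (See Section~\ref{sec: relations}.)}
Let $g:=\gcd(\ell,d)$. Then
\[
\trdeg_{\bar k}\bar k\big(\agv(z)\ \big|\ z\in\QQ,\ (q^\ell-1)z\in\ZZ\big)=\ell-g.
\]
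The values $\kappa_i:=\agv\big(1-q^i/(q^g-1)\big)$, $0\leq i<g$, lie in
$\bar k^\times$, and the ideal of $\bar k$-algebraic relations among
$G_0,\dots,G_{\ell-1}$ is generated by the relations
\begin{equation}\label{eqn: GK}
\prod_{\substack{0\leq s<\ell\\ s\equiv i\bmod g}}G_s=\kappa_i,\qquad 0\leq i<g.
\end{equation}
\end{theorem}

\begin{corollary}\label{cor: gamma}
Let $z\in\QQ\cap\ZZ_p$. Then $\agv(z)\in\bar k$ if and only if $(q^d-1)z\in\ZZ$.
\end{corollary}

\begin{remark}
Sections~\ref{sec: gamma} and~\ref{sec: comparison} follow the ideas of \cite{CWY}.
The quotients $G_m/G_{m-1}^q$, whose $\infty$-adic counterparts appear in
\cite{T91,CPTY10}, and the explicit comparison isomorphism are both taken from
there. The computations become shorter because we index by all integers and reduce
modulo $\ell$ only at the end. For the extension of the Chowla--Selberg formula to
soliton $t$-motives, which we do not treat, see Wei \cite{Wei26}.
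\end{remark}

\subsection{Organization of the paper}
Section~\ref{sec: gamma} fixes notation and relates the gamma values to the products
$\Omega_n$. Section~\ref{sec: comparison} computes the period matrix and proves
Theorem~\ref{thm: CS}. In Section~\ref{sec: relations} we deduce
Theorem~\ref{thm: gamma} and Corollary~\ref{cor: gamma} from
Theorem~\ref{thm: main}. The latter is proved in Section~\ref{sec: proof}, which
uses only \eqref{eqn: Omega} and Section~\ref{sec: notation} and may be read first.

\section{\texorpdfstring{$v$}{v}-adic gamma values as infinite products}
\label{sec: gamma}

\subsection{Notation}\label{sec: notation}
Put
\[
\FF:=\FF_{q^d},\qquad u:=\theta-\varepsilon,\qquad K:=\FF(\theta)=\FF(u).
\]
Then $k_v=\FF(\!(u)\!)$, and we let $\ord$ be the valuation with $\ord u=1$. The
element $\theta-\varepsilon^{q^m}=u+(\varepsilon-\varepsilon^{q^m})$ depends only on
$m\bmod d$, and has valuation $0$ or $1$. Hence $\alpha_m\in K^\times$ and
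\begin{equation}\label{eqn: alpha}
\ord(\alpha_m-1)\geq q^m-1\geq q^{m-1},\qquad m\geq1.
\end{equation}
In particular, the products \eqref{eqn: Omega} converge to units of $\FF[\![u]\!]$.
For $x,x'\in k_v^\times$ we write $x\sim x'$ when $x/x'\in\bar k$.

\subsection{The gamma function}\label{sec: def}
Let $D_m$ be the product of the monic polynomials of degree $m$ in $A$, and
$D_{m,v}$ the product of those which are prime to $v$. Put
$[m]:=\theta^{q^m}-\theta$. One has $D_m=[m]D_{m-1}^q$ for $m\geq1$ by \cite{Car35},
and $-D_{m,v}\to1$ in $k_v$ by \cite{Go80}. The function
$\agv:\ZZ_p\to k_v^\times$ is defined by
\[
\agv\Big(1+\sum_{m\geq0}z_mq^m\Big):=\prod_{m\geq0}(-D_{m,v})^{z_m},
\qquad 0\leq z_m<q.
\]
Since $q^s/(1-q^\ell)=\sum_{j\geq 0}q^{s+j\ell}$ in $\ZZ_p$, we have
\begin{equation}\label{eqn: G}
G_s=\prod_{j\geq0}(-D_{s+j\ell,v}).
\end{equation}

Two families of relations can be read off from the digits. If $z\neq0$ and $q^r$ is
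the largest power of $q$ dividing $z$, we have the translation formula
\[
\agv(z+1)/\agv(z)=-D_{r,v}\prod_{m<r}D_{m,v}^{1-q}\ \in k^\times.
\]
For integers $0\leq c_s<q$ we have the standard monomial relation
\begin{equation}\label{eqn: monomial}
\agv\Big(1-\sum_{s=0}^{\ell-1}\frac{c_sq^s}{q^\ell-1}\Big)
=\prod_{s=0}^{\ell-1}G_s^{c_s}.
\end{equation}
The arguments in \eqref{eqn: monomial} are exactly the $z\in[0,1]$ with
$(q^\ell-1)z\in\ZZ$, both endpoints included. By translation, every $\agv(z)$ with
$(q^\ell-1)z\in\ZZ$ is therefore a $k^\times$-multiple of a value
\eqref{eqn: monomial} whose argument is congruent to $z$ modulo $\ZZ$.

\subsection{A product expansion}
For $m\geq1$ put $\gamma_m:=G_m/G_{m-1}^q$.

\begin{lemma}\label{lem: product}
We have $\gamma_{n+d}=\Omega_{n+d}/\Omega_n$ for all $n\geq1$. Moreover,
$\gamma_m=[m]\gamma_{m+\ell}$ for $0<m<d$, and $v\gamma_d=[d]\gamma_{d+\ell}$.
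\end{lemma}

\begin{proof}
Removing the multiples of $v$ gives $D_{m,v}=D_m/(v^{q^{m-d}}D_{m-d})$ for $m\geq d$,
while $D_{m,v}=D_m$ for $m<d$. Hence
\[
r_m:=\frac{D_{m,v}}{D_{m-1,v}^q}=
\begin{cases}
{[m]}, & 0<m<d,\\
{[d]}/v, & m=d,\\
{[m]}/[m-d]=\alpha_m/\alpha_{m-d}, & m>d.
\end{cases}
\]
As $(-1)^q=-1$ in $k$, \eqref{eqn: G} gives $\gamma_m=\prod_{j\geq0}r_{m+j\ell}$.
All three assertions follow.
\end{proof}

\section{The Carlitz \texorpdfstring{$t$}{t}-motive and its periods}
\label{sec: comparison}

\subsection{The de~Rham and crystalline modules}\label{sec: motive}
We recall the definitions used in \cite{CWY}. The motive $\sM$ is the free
$A[t]$-module on $b_0,\dots,b_{\ell-1}$ with the operator $\tau$ given by
$\tau b_i=b_{i+1}$ for $i<\ell-1$ and $\tau b_{\ell-1}=(t-\theta)b_0$. Here $\tau$
is semilinear: it fixes $t$ and raises elements of $A$ to the $q$-th power. Let
$\bar\sM$ be the $\FF[t]$-module obtained by the reduction
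$\theta\mapsto\varepsilon$. For all $n\geq0$ put $b_n:=\tau^nb_0$, and let
$\bar b_n$ be its image in $\bar\sM$. Then
\begin{equation}\label{eqn: rec}
b_{n+\ell}=(t-\theta^{q^n})\,b_n,\qquad
\bar b_{n+\ell}=(t-\varepsilon^{q^n})\,\bar b_n.
\end{equation}

The de~Rham module $H_{\mathrm{dR}}$ over $k_v$ is the $k_v[t]$-span of $\tau\sM$,
which is free on $b_1,\dots,b_\ell$, taken modulo $t-\theta$. For $n\geq1$ let
$w_n\in H_{\mathrm{dR}}$ be the class of $b_n$, so that $w_{n+\ell}=-[n]w_n$. The
global basis is
\[
\omega_0:=w_\ell,\qquad \omega_s:=w_s\quad(0<s<\ell).
\]
The crystalline module is $H_{\mathrm{cris}}:=k_v\otimes_{\FF[t]}\tau^d\bar\sM$,
formed via $t\mapsto\theta$. It has the basis $\bar b_d,\dots,\bar b_{d+\ell-1}$,
and $\tau^d$ induces on it the $k_v$-linear map
$\tau_v:\bar b_n\mapsto\bar b_{n+d}$.

\subsection{The comparison isomorphism and the period matrix}
Put $A_v:=\FF[\![u]\!]$ and $T:=v(t)$, and regard $t$ as an element of
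$\FF[\![t-\varepsilon]\!]=\FF[\![T]\!]$. Let $\cR$ be the ring of series
$\sum_{i\in\ZZ}f_iT^i$ with $f_i\in A_v$ and $\ord(f_{-i})/i\to\infty$ as
$i\to\infty$. The operator $\tau^d$ acts on $\cR$ by raising each $f_i$ to the power
$q^d$, and it fixes $t$. Put $\varpi:=\prod_{i\geq0}(1-v^{q^{di}}/T)\in\cR$.

By \cite[Lemma~7.4]{GL11} and \cite[Lemma~3.5.8]{HK20}, there is exactly one
$\cR[\varpi^{-1}]$-linear isomorphism
\[
\Phi:\cR[\varpi^{-1}]\otimes_{\FF[t]}\bar\sM\longrightarrow
\cR[\varpi^{-1}]\otimes_{A[t]}\sM
\]
that commutes with $\tau^d$ and reduces to the identity modulo $u$. We need this
statement only in order to define $\varrho_v$. The map $\Phi$ sends $\tau^d\bar\sM$
into the span of $\tau^d\sM$ over $\cR[\tau^d(\varpi)^{-1}]$. In this ring one may
put $T=v$, that is, $t=\theta$. The result is the comparison isomorphism
$\phi_v:H_{\mathrm{cris}}\to H_{\mathrm{dR}}$, and
$\varrho_v:=\phi_v\tau_v\phi_v^{-1}$.

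\begin{proposition}\label{prop: pm}
We have $\phi_v(\bar b_n)=\Omega_nw_n$ for all $n\geq d$. Thus the period matrix,
in the bases indexed by $d\leq n<d+\ell$, is
$\mathrm{diag}(\Omega_d,\dots,\Omega_{d+\ell-1})$.
\end{proposition}

\begin{proof}
For $m,n\geq0$ put $\alpha_m(t):=(t-\theta^{q^m})/(t-\varepsilon^{q^m})$ and
$\Omega_n(t):=\prod_{j\geq0}\alpha_{n+j\ell}(t)$. If $d\nmid m$, then
$t-\varepsilon^{q^m}$ is a unit of $\FF[\![T]\!]$, so
$\alpha_m(t)\in1+u^{q^m}A_v[\![T]\!]$. If $d\mid m$, then in terms of the polynomial
$\Delta(t,x):=(v(t)-v(x))/(t-x)$ we have
\[
1-\frac{v^{q^m}}{T}
=\alpha_m(t)\cdot\frac{\Delta(t,\varepsilon+u^{q^m})}{\Delta(t,\varepsilon)}.
\]
The last quotient lies in $1+u^{q^m}A_v[\![T]\!]$, because $v'(\varepsilon)\neq0$
makes $\Delta(t,\varepsilon)$ a unit of $\FF[\![T]\!]$. So $\Omega_n(t)$ is an
element of $1+uA_v[\![T]\!]$ times a subproduct of $\varpi$. It is therefore a unit
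of $\cR[\varpi^{-1}]$, congruent to $1$ modulo $u$.

By \eqref{eqn: rec},
\begin{equation}\label{eqn: rec2}
\Omega_{n+\ell}(t)\,b_{n+\ell}=(t-\varepsilon^{q^n})\,\Omega_n(t)\,b_n,
\end{equation}
which is the recursion satisfied by the $\bar b_n$. Hence there is an isomorphism
with $\bar b_n\mapsto\Omega_n(t)b_n$ for all $n\geq0$. It is the identity modulo
$u$, and it commutes with $\tau^d$ since $\tau^d(\Omega_n(t))=\Omega_{n+d}(t)$. So
it equals $\Phi$, and putting $t=\theta$ gives the result.
\end{proof}

\subsection{Proof of Theorem~\ref{thm: CS}}\label{sec: CS}
Put $x_n:=\Omega_nw_n$ for $n\geq1$. Proposition~\ref{prop: pm} gives
$\varrho_vx_n=x_{n+d}$ for $n\geq d$. By \eqref{eqn: rec2} we have
$x_{n+\ell}=(\theta-\varepsilon^{q^n})x_n$, where the factor is nonzero and has
period $d$ in $n$. Hence $\varrho_vx_n=x_{n+d}$ for all $n\geq1$. By
Lemma~\ref{lem: product}, this says that
\begin{equation}\label{eqn: CS}
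\varrho_v\,w_n=\gamma_{n+d}\,w_{n+d},\qquad n\geq1.
\end{equation}

It remains to reduce the indices modulo $\ell$. Put $\eta_m:=\gamma_mw_m$ for
$m\geq1$, and $\eta_0:=(G_0/G_{\ell-1}^q)\,\omega_0$. From
Lemma~\ref{lem: product} and the identities $w_{m+\ell}=-[m]w_m$ and $G_0=-G_\ell$
we obtain
\[
\eta_{m+\ell}=-\eta_m\quad(0\leq m<d),\qquad \eta_{d+\ell}=-v\,\eta_d.
\]
Since $s+d-\ell<d$, it follows from \eqref{eqn: CS} that
\[
\varrho_v\,\omega_s=C_s\,\eta_{s+d}=(-1)^{n_s'}C_s\,\eta_{s_0}.
\]
If $q^\ell>2$, then $\langle q^m/(q^\ell-1)\rangle=q^{m\bmod\ell}/(q^\ell-1)$ for
all $m\geq0$, and this is the stated formula. If $q^\ell=2$, the stated formula
reads $\varrho_v=v$. This holds because
$x_{1+d}=\prod_{n=1}^d(\theta-\varepsilon^{q^n})\,x_1=vx_1$ when $\ell=1$. \qed

\section{Algebraic relations among the gamma values}\label{sec: relations}

In this section we assume Theorem~\ref{thm: main}.

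\subsection{Proof of Theorem~\ref{thm: gamma}}
By Section~\ref{sec: def}, the field in the theorem is
$\mathcal G:=\bar k(G_0,\dots,G_{\ell-1})$. Up to $\sim$, each of $G_n$, $\gamma_n$
and $\Omega_n$ depends only on $n\bmod\ell$. Thus $\mathcal G$ contains
$\mathcal L:=\bar k(\gamma_m\mid m\geq1)$. It is algebraic over $\mathcal L$, since
\[
\prod_{j=1}^{\ell}\gamma_{s+j}^{\,q^{\ell-j}}
=G_{s+\ell}/G_s^{q^\ell}\sim G_s^{1-q^\ell}.
\]
By Lemma~\ref{lem: product}, $\mathcal L$ is generated over $\bar k$ by the
quotients $\Omega_{n+d}/\Omega_n$. As $d$ and $g$ generate the same subgroup of
$\ZZ/\ell\ZZ$, we get
\[
\mathcal L=\bar k\big(\Omega_n/\Omega_{n'}\ \big|\ n\equiv n'\bmod g\big)
=\bar k\big(\Omega_{n+g}/\Omega_n\ \big|\ 1\leq n\leq\ell-g\big).
\]
The last $\ell-g$ generators are algebraically independent by
Theorem~\ref{thm: main}. Hence $\trdeg_{\bar k}\mathcal G=\ell-g$.

Applying this with $g$ in place of $\ell$ recovers Thakur's result that
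$\kappa_i\in\bar k^\times$. The relations \eqref{eqn: GK} hold by \eqref{eqn: G}, so
$X_s\mapsto G_s$ defines a surjection
\[
\bar k[X_0,\dots,X_{\ell-1}]\Big/
\Big(\prod_{s\equiv i\bmod g}X_s-\kappa_i\ \Big|\ 0\leq i<g\Big)
\longrightarrow\bar k[G_0,\dots,G_{\ell-1}].
\]
Solving for $X_0,\dots,X_{g-1}$ identifies the source with the ring of Laurent
polynomials in $X_g,\dots,X_{\ell-1}$. The $\ell-g$ elements $G_g,\dots,G_{\ell-1}$
thus generate $\mathcal G$, so they are algebraically independent. The surjection
is therefore an isomorphism. \qed

\subsection{Proof of Corollary~\ref{cor: gamma}}
If $(q^d-1)z\in\ZZ$, apply Theorem~\ref{thm: gamma} with $\ell=d$. Conversely,
suppose that $\agv(z)\in\bar k$, and take a multiple $\ell$ of $d$ with
$(q^\ell-1)z\in\ZZ$. By Section~\ref{sec: def} there are digits $c_s$ with
$-z\equiv\sum_sc_sq^s/(q^\ell-1)\bmod\ZZ$ and, in view of \eqref{eqn: GK},
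\[
\agv(z)\sim\prod_{s=0}^{\ell-1}G_s^{c_s}
\sim\prod_{s=d}^{\ell-1}G_s^{\,c_s-c_{(s\bmod d)}}.
\]
Since $G_d,\dots,G_{\ell-1}$ are algebraically independent, $c_s$ depends only on
$s\bmod d$. Hence $-z\equiv\sum_{s<d}c_sq^s/(q^d-1)\bmod\ZZ$. \qed

\section{Algebraic independence of the periods}\label{sec: proof}

\subsection{Monomials and their partial products}
Put $L:=d\ell$ and $Q:=q^L$, and set $u_N:=u^{Q^N}$ for $N\geq0$. By an
\emph{exponent} we mean a sequence $e=(e_m)_{m\geq1}$ of non-negative integers with
$e_{m+\ell}=e_m$. The monomials in the periods are the products
\[
\Omega^e:=\prod_{s=1}^\ell\Omega_s^{e_s}=\prod_{m\geq1}\alpha_m^{e_m}.
\]
Define
\[
a_e(y):=\prod_{m=1}^{L}\Big(1-\frac{y^{q^m}}{\theta-\varepsilon^{q^m}}\Big)^{e_m}
\in K[y],
\qquad
B_e(N):=\prod_{j=0}^{N-1}a_e(u_j)\in K.
\]
Both $e_m$ and $\varepsilon^{q^m}$ have period $L$, so
$B_e(N)=\prod_{m=1}^{LN}\alpha_m^{e_m}$. By \eqref{eqn: alpha},
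\begin{equation}\label{eqn: approx}
\ord B_e(N)=0,\qquad \ord\big(B_e(N)-\Omega^e\big)\geq Q^N.
\end{equation}

\subsection{Non-vanishing}

\begin{lemma}\label{lem: orbit}
If $e\neq f$ are exponents and $R\in K(y)^\times$, then
$a_e(y)R(y^Q)\neq a_f(y)R(y)$.
\end{lemma}

\begin{proof}
Choose $1\leq s\leq L$ with $e_s\neq f_s$. The points
$\beta_j:=\theta^{q^{jL-s}}-\varepsilon\in\bar k$, $j\in\ZZ$, are distinct and
satisfy $\beta_j^Q=\beta_{j+1}$. The only root of
$1-y^{q^m}/(\theta-\varepsilon^{q^m})$ is $\theta^{q^{-m}}-\varepsilon$. Hence
$a_f/a_e$ has a zero or a pole at $\beta_0$, and at no other $\beta_j$.

Let $\nu_j$ be the order of $R$ at $\beta_j$. As $y^Q-\beta_{j+1}=(y-\beta_j)^Q$,
the order of $R(y^Q)/R(y)$ at $\beta_j$ is $Q\nu_{j+1}-\nu_j$. If this function were
$a_f/a_e$, we would have $Q\nu_{j+1}=\nu_j$ for all $j\neq0$, and $Q\nu_1\neq\nu_0$.
But $\nu_j=0$ for large $|j|$, so the equations with $j>0$ give $\nu_1=0$, and those
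with $j<0$ give $\nu_0=0$. This is a contradiction.
\end{proof}

The $u_N$ are distinct, so any element of $K(y)^\times$ is finite and nonzero at
$u_N$ for all large $N$.

\begin{lemma}\label{lem: nonvanishing}
Let $E$ be a nonempty finite set of exponents, and let $R_e\in K(y)^\times$ for
$e\in E$. Then $S_N:=\sum_{e\in E}R_e(u_N)B_e(N)$ is nonzero for infinitely many
$N$.
\end{lemma}

\begin{proof}
We use induction on $|E|$, the case $|E|=1$ being clear. Let $|E|>1$ and fix
$f\in E$. After dividing by $R_f$ we may assume that $R_f=1$. Then for large $N$,
\[
S_{N+1}-a_f(u_N)S_N
=\sum_{e\neq f}\big(a_e(y)R_e(y^Q)-a_f(y)R_e(y)\big)\big|_{y=u_N}\cdot B_e(N).
\]
The rational functions on the right are nonzero by Lemma~\ref{lem: orbit}. By
induction the right side is nonzero for infinitely many $N$, and hence so is $S_N$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm: main}}\label{sec: gap}
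Since $\bar k$ is algebraic over $K$, it suffices to prove algebraic independence
over $K$. Suppose on the contrary that
\begin{equation}\label{eqn: relation}
\sum_{e\in E}\lambda_e\,\Omega^e=0,\qquad\lambda_e\in K^\times,
\end{equation}
for some nonempty finite set $E$ of exponents. Choose an integer $h\geq1$ with
$\deg_y a_e\leq h$ for all $e\in E$. Put $n:=h|E|$, and choose $J$ with $Q^J>n+h$.
The polynomials $F_e(y):=\prod_{j=0}^{J-1}a_e(y^{Q^j})$ satisfy
\[
F_e(0)=1,\qquad F_e(u_N)B_e(N)=B_e(N+J).
\]

We ask for $P\in K[y]$ of degree at most $n$ such that the coefficients of
$y^{n+1},\dots,y^{n+h}$ vanish in every $PF_e$. These are $n$ homogeneous linear
equations in $n+1$ unknowns, so there is a solution $P\neq0$. Write
\begin{equation}\label{eqn: gap}
PF_e=P_e+y^{n+h+1}H_e,\qquad P_e,H_e\in K[y],\quad\deg_y P_e\leq n.
\end{equation}
As $F_e(0)=1$, the lowest term of $P$ occurs in $P_e$, so $P_e\neq0$. For $N\geq1$
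put
\[
S_N:=\sum_{e\in E}\lambda_e\,P_e(u_N)\,B_e(N)\ \in K.
\]
In the two estimates below, the implied constants are independent of $N$.

First, \eqref{eqn: relation} and \eqref{eqn: gap} give
\[
S_N=P(u_N)\sum_{e\in E}\lambda_e\big(B_e(N+J)-\Omega^e\big)
-u_N^{\,n+h+1}\sum_{e\in E}\lambda_e\,H_e(u_N)\,B_e(N).
\]
The valuations of $P(u_N)$ and $H_e(u_N)$ are bounded below, because $\ord u_N>0$.
From \eqref{eqn: approx} and $Q^J\geq n+h+1$ we obtain
\begin{equation}\label{eqn: order}
\ord S_N\geq(n+h+1)Q^N-O(1).
\end{equation}

Second, choose a nonzero $\delta\in\FF[u]$ such that all $\delta a_e$ and
$\delta\lambda_eP_e$ lie in $\FF[u,y]$. Then
\[
\delta^{N+1}S_N
=\sum_{e\in E}\delta\lambda_eP_e(u_N)\prod_{j=0}^{N-1}\big(\delta a_e(u_j)\big)
\]
lies in $\FF[u]$, and its degree in $u$ is at most
\begin{equation}\label{eqn: degree}
nQ^N+h(1+Q+\dots+Q^{N-1})+O(N)\leq(n+h)Q^N+O(N).
\end{equation}

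The order of this polynomial at $u=0$ is at least $\ord S_N$. For large $N$ the
bound \eqref{eqn: order} exceeds the bound \eqref{eqn: degree}, so the polynomial is
zero. Thus $S_N=0$ for all large $N$, which contradicts
Lemma~\ref{lem: nonvanishing} with $R_e=\lambda_eP_e$. \qed

\begin{thebibliography}{CPTY10}

\bibitem[Ad23]{Ad23}
D.~Adam, work on $v$-adic arithmetic gamma values by Mahler's method, cited as
[Ad23] and described in the introduction of \cite{CWY}.

\bibitem[AF23]{AF23}
B.~Adamczewski and C.~Faverjon, \emph{A new proof of Nishioka's theorem in Mahler's
method}, C. R. Math. Acad. Sci. Paris \textbf{361} (2023); arXiv:2210.14528.

\bibitem[ABP04]{ABP04}
G.~W. Anderson, W.~D. Brownawell and M.~A. Papanikolas, \emph{Determination of the
algebraic relations among special $\Gamma$-values in positive characteristic},
Ann. of Math. (2) \textbf{160} (2004), 237--313.

\bibitem[Car35]{Car35}
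L.~Carlitz, \emph{On certain functions connected with polynomials in a Galois
field}, Duke Math. J. \textbf{1} (1935), 137--168.

\bibitem[CPTY10]{CPTY10}
C.-Y. Chang, M.~A. Papanikolas, D.~S. Thakur and J.~Yu, \emph{Algebraic independence
of arithmetic gamma values and Carlitz zeta values}, Adv. Math. \textbf{223} (2010),
1137--1154.

\bibitem[CWY]{CWY}
C.-Y. Chang, F.-T. Wei and J.~Yu, \emph{$v$-adic periods of Carlitz motives and
Chowla--Selberg formula revisited}, arXiv:2407.15024.

\bibitem[De00]{De00}
L.~Denis, \emph{Ind\'ependance alg\'ebrique des d\'eriv\'ees d'une p\'eriode du
module de Carlitz}, J. Austral. Math. Soc. Ser. A \textbf{69} (2000), 8--18.

\bibitem[De06]{De06}
L.~Denis, \emph{Ind\'ependance alg\'ebrique de logarithmes en caract\'eristique $p$},
Bull. Austral. Math. Soc. \textbf{74} (2006), 461--470.

\bibitem[DN03]{DN03}
D.~Duverney and Ku.~Nishioka, \emph{An inductive method for proving the
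transcendence of certain series}, Acta Arith. \textbf{110} (2003), 305--330.

\bibitem[Es26]{Es26}
G.~Estienne, \emph{Mahler's method and Carlitz logarithms}, arXiv:2603.18832.

\bibitem[Fe18]{Fe18}
G.~Fernandes, \emph{M\'ethode de Mahler en caract\'eristique non nulle: un analogue
du th\'eor\`eme de Ku.~Nishioka}, Ann. Inst. Fourier \textbf{68} (2018);
arXiv:1707.08033.

\bibitem[GL11]{GL11}
A.~Genestier and V.~Lafforgue, \emph{Th\'eorie de Fontaine en \'egales
caract\'eristiques}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) \textbf{44} (2011), 263--360.

\bibitem[Go80]{Go80}
D.~Goss, \emph{Modular forms for $\FF_r[T]$}, J. Reine Angew. Math. \textbf{317}
(1980), 16--39, Appendix.

\bibitem[GK79]{GK79}
B.~H. Gross and N.~Koblitz, \emph{Gauss sums and the $p$-adic $\Gamma$-function},
Ann. of Math. (2) \textbf{109} (1979), 569--581.

\bibitem[HK20]{HK20}
U.~Hartl and W.~Kim, \emph{Local shtukas, Hodge--Pink structures and Galois
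representations}, in: $t$-Motives: Hodge Structures, Transcendence and Other Motivic
Aspects, EMS, 2020.

\bibitem[Ku77]{Ku77}
K.~K. Kubota, \emph{On the algebraic independence of holomorphic solutions of
certain functional equations and their values}, Math. Ann. \textbf{227} (1977),
9--50.

\bibitem[O90]{O90}
A.~Ogus, \emph{A $p$-adic analogue of the Chowla--Selberg formula}, in: $p$-adic
Analysis (Trento, 1989), Lecture Notes in Math. \textbf{1454}, Springer, 1990.

\bibitem[P08]{P08}
M.~A. Papanikolas, \emph{Tannakian duality for Anderson--Drinfeld motives and
algebraic independence of Carlitz logarithms}, Invent. Math. \textbf{171} (2008),
123--174.

\bibitem[Ta07]{Ta07}
Y.~Tachiya, \emph{Transcendence of certain infinite products}, J. Number Theory
\textbf{125} (2007), 182--200.

\bibitem[T88]{T88}
D.~S. Thakur, \emph{Gauss sums for $\FF_q[T]$}, Invent. Math. \textbf{94} (1988),
105--112.

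\bibitem[T91]{T91}
D.~S. Thakur, \emph{Gamma functions for function fields and Drinfeld modules},
Ann. of Math. (2) \textbf{134} (1991), 25--64.

\bibitem[VW15]{VW15}
K.~V\"a\"an\"anen and W.~Wu, \emph{On simultaneous approximation of the values of
certain Mahler functions}, arXiv:1505.00931.

\bibitem[Wei26]{Wei26}
F.-T. Wei, \emph{$v$-adic Chowla--Selberg formula over function fields},
arXiv:2609.23287.

\end{thebibliography}

\end{document}
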